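\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,url}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{corol}[theorem]{\bf Corollary}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{prop}[theorem]{\bf Proposition}

\DeclareMathOperator{\SR}{SR}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cF}{{\mathcal F}}

\begin{document}

\title{Generating sets of lattice points in polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the maximal spanning rank of a $d$-dimensional lattice
polytope lies between $2^{d-1}$ and $2^d$, which answers a question of
Averkov, Hofscheier and Nill on its order of growth. The growth remains
exponential for terminal Fano polytopes. By contrast, we show that every
Euclidean lattice is generated by $O(d\log\log d)$ facet vectors of its
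Voronoi cell.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A lattice polytope $P\subset\R^d$ is {\em spanning} if its lattice points
affinely generate~$\Z^d$. In \cite{ahn}, Averkov, Hofscheier and Nill
introduced the {\em spanning rank} $\SR(P)$, the least number of lattice
points of $P$ which suffice to do so. They showed that it has a finite
maximum $\SR(d)$ in each dimension, and asked how $\SR(d)$ grows.
The trivial lower bound $d+1$ is the correct value for $d\le 2$, and the
classification of Blanco and Santos \cite{bs} gives $\SR(3)=5$. The upper
bound in \cite{ahn} is exponential, while to our knowledge no superlinear
lower bound was known. In this paper we determine $\SR(d)$ up to a factor~$2$.

\begin{theorem}\label{mainthm}
For every $d\ge 1$ we have
$$2^{d-1}\le \SR(d)\le 2^d\,.$$
For every $d\ge 11$ there exists a spanning terminal Fano polytope of
dimension~$d$ whose spanning rank exceeds $2^{d/2}/(4\sqrt d)$.
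\end{theorem}

Here a lattice polytope is called {\em terminal Fano} if its lattice points
are its vertices and exactly one interior point. It is called {\em empty}
if its only lattice points are its vertices. For background on spanning
polytopes we refer to~\cite{hkn}.

The upper bound is the parity argument of Eisenbrand and Shmonin \cite{es},
which was carried over to spanning ranks in \cite{ahn}. We include it in
Section~\ref{sec:parity} for completeness. For the lower bound, proved in
Section~\ref{sec:cube}, we lift the vertices of a cube to suitable heights.
Such a lifting was used by Goemans and Rothvoss \cite{gr} to bound the
support of {\em non-negative} integral combinations from below. Their
heights grow rapidly, which is of no help once negative coefficients are
allowed. We choose the heights arithmetically instead, so that the sublattices
obtained by omitting one vertex are proper, each because of a different prime.
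The use of different primes in this way goes back at least to the lattice of
Conway and Sloane \cite{cs} without a basis of minimal vectors.

The polytopes of Section~\ref{sec:cube} are empty. In Section~\ref{sec:fano}
we make them faces of terminal Fano polytopes, which completes the proof of
Theorem~\ref{mainthm}. Section~\ref{sec:symmetric} shows that central symmetry
changes the picture, and gives an almost linear bound for the facet vectors
of Voronoi cells. Only this last bound depends on a deep result, the recently
proved logarithmic Brunn--Minkowski inequality~\cite{logbm}.

\section{Classes modulo 2}\label{sec:parity}

It is convenient to work in homogeneous form. Let $L$ be a lattice of rank
$d+1$ and $\eta:L\to\Z$ a surjective linear form. The set
$\{x\in L \mid \eta(x)=1\}$ is an affine copy of $\Z^d$, and a subset generates
it affinely if and only if it generates $L$ as a group. We therefore view a
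$d$-dimensional lattice polytope $P$ as lying in the hyperplane $\eta=1$ of
$L\otimes\R$. It is spanning if $P\cap L$ generates $L$, and $\SR(P)$ is then
the least cardinality of a generating subset of $P\cap L$.

\begin{prop}[\cite{es,ahn}]\label{prop:upper}
A spanning polytope of dimension $d$ has spanning rank at most $2^d$.
\end{prop}

\begin{proof}
Fix a positive definite quadratic form $N$ on $L\otimes\R$. Since $\eta=1$
on~$P$, the set $P\cap L$ meets at most $2^d$ classes modulo $2L$. In each of
these classes choose a point of $P$ with minimal $N$, and let $L'$ be the
lattice generated by the chosen points.

Suppose that $L'\ne L$. Then $(P\cap L)\setminus L'$ is not empty; let $x$ be
an element with minimal $N$, and let $y$ be the chosen point in its class.
The midpoint $m=(x+y)/2$ belongs to $P\cap L$, and
$$N(m)<\frac{N(x)+N(y)}2\le N(x)\,.$$
Hence $m\in L'$, and $x=2m-y\in L'$, a contradiction.
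\end{proof}

All our lower bounds come from the following observation. We call a point
$x\in P\cap L$ {\em essential} if there exist a prime $p$ and a homomorphism
$\varphi:L\to\Z/p\Z$ such that $\varphi(x)\ne 0$, while $\varphi$ vanishes on
all other points of $P\cap L$. An essential point belongs to every generating
subset of $P\cap L$, because a subset omitting it lies in the kernel
of~$\varphi$.

\section{Polytopes over a cube}\label{sec:cube}

Let $d\ge 3$ and $C=\{0,1\}^{d-1}$. We choose pairwise distinct primes $p_c$,
$c\in C$, denote their product by $\Pi$, and set
\begin{equation}\label{eqn:xdef}
x_c=\Big(1,\;c,\;\frac{\Pi}{p_c}\Big)\in\Z\times\Z^{d-1}\times\Z\,.
\end{equation}
Let $L\subset\Z^{d+1}$ be the lattice generated by the $x_c$, let $\eta$ be the
first coordinate, and let
$$F=\conv\{x_c\mid c\in C\}\,.$$
We denote by $\varphi_c:L\to\Z/p_c\Z$ the last coordinate taken modulo $p_c$.
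Since the primes are distinct, we have
\begin{equation}\label{eqn:phi}
\varphi_c(x_c)\ne 0\quad\text{ and }\quad
\varphi_c(x_{c'})=0\ \text{ for } c'\ne c\,.
\end{equation}

\begin{prop}\label{prop:cube}
With respect to $L$, the polytope $F$ is an empty spanning polytope of
dimension $d$. Each of its $2^{d-1}$ vertices $x_c$ is essential, so that
$\SR(F)=2^{d-1}$.
\end{prop}

\begin{proof}
Forgetting the last coordinate maps $L$ onto $\Z^d$. Let $c_1,c_2,c_3,c_4$ be
the vertices of a square face of the cube, in cyclic order. Then
$x_{c_1}-x_{c_2}+x_{c_3}-x_{c_4}$ lies in the kernel of this projection, and
it is non-zero because $\varphi_{c_1}$ does not vanish on it. Thus $L$ has
rank $d+1$ and $F$ has dimension~$d$. It is spanning by the definition of~$L$.

Let $x=(1,c,h)\in F\cap L$. Then $c$ is an integral point of $[0,1]^{d-1}$,
hence a vertex of the cube. The only convex combination of points of $C$
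equal to $c$ is the trivial one, so $x=x_c$. For the same reason each $x_c$
is a vertex of~$F$. By \eqref{eqn:phi}, it is essential.
\end{proof}

For $d\le 2$ we have $2^{d-1}\le d+1\le\SR(d)$. Hence
Propositions~\ref{prop:upper} and~\ref{prop:cube} prove the first assertion
of Theorem~\ref{mainthm}.

\medskip

{\em Example.}
For $d=4$ and the primes $2,3,\dots,19$ we have $\Pi=9699690$. Omitting the
coordinate $\eta$, the vertices of $F$ are the columns of
$$
\left(\begin{smallmatrix}
0&1&0&1&0&1&0&1\\
0&0&1&1&0&0&1&1\\
0&0&0&0&1&1&1&1\\
4849845&3233230&1939938&1385670&881790&746130&570570&510510
\end{smallmatrix}\right).
$$
The first four and the last four columns lie over square faces, on which the
alternating sums of the heights are $1062347$ and $75600$. These numbers are
coprime. So the eight points affinely generate $\Z^4$ itself, and no seven of
them do.

\medskip

Blanco and Santos \cite{bs} showed that all spanning $3$-polytopes but two
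contain a unimodular simplex. There is no such finiteness statement in higher
dimensions.

\begin{corol}
Let $d\ge 4$ and $B>0$. There exists a spanning polytope of dimension $d$ in
which every $d$-dimensional lattice simplex has normalized volume larger
than~$B$.
\end{corol}

\begin{proof}
Choose all $p_c>B$. Since $2^{d-1}>d+1$, a lattice simplex in $F$ omits some
$x_c$. Its vertices then lie in the kernel of $\varphi_c$. Its normalized
volume is the index in $L$ of the lattice they generate, hence a multiple
of~$p_c$.
\end{proof}

\section{Polytopes with an interior point}\label{sec:fano}

To create an interior lattice point we shall take an iterated pyramid over $F$
and refine the lattice. The difficulty is that $F$ is very long in one
direction, so that refining tends to create many new lattice points, which
would make the old ones redundant. We avoid this by giving $F$ a doubly
exponentially small weight in the interior point. The weights we use are
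those of a terminal simplex of Kasprzyk \cite{kas}, a relative of the
simplices of Zaks, Perles and Wills~\cite{zpw}.

Let $s_1,s_2,s_3,\ldots=2,3,7,\dots$ be Sylvester's sequence, defined by
$s_{i+1}=s_1\cdots s_i+1$. For $t=s_1\cdots s_r$, induction on $r\ge 1$ gives
\begin{equation}\label{eqn:sylvester}
\sum_{i=1}^r\frac 1{s_i}=1-\frac 1t\quad\text{ and }\quad t\ge 2^{2^{r-1}}\,.
\end{equation}

Throughout this section, $F$ is the polytope of Section~\ref{sec:cube} in a
dimension $m\ge 4$. We write $L_0\subset\Z^{m+1}$ for its lattice, and keep the
notation $C$, $\Pi$, $x_c$, $\varphi_c$.

\begin{lemma}\label{lem:midpoint}
There exist opposite vertices $a,b\in C$ of the cube such that $(x_a+x_b)/2$
lies in the relative interior of $F$.
\end{lemma}

\begin{proof}
There are $2^{m-2}\ge 4$ pairs $\{a,b\}$ of opposite vertices. Their midpoints
$(x_a+x_b)/2$ all lie over the center of the cube. They are pairwise distinct,
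as one sees by applying $\varphi_a$ to $x_a+x_b$. Choose one which lies
strictly between two others.

Consider an affine function on the hyperplane $\eta=1$ which is non-negative
on $F$ and vanishes at this midpoint. It vanishes at the two others as well,
so it does not depend on the last coordinate. It thus defines a non-negative
affine function on the cube which vanishes at the center. Hence it is zero.
\end{proof}

We fix such $a$ and $b$, and choose $r$ so large that $t\ge\Pi$. Let
$L_1=L_0\oplus\Z v_1\oplus\dots\oplus\Z v_r$, extend $\eta$ by $\eta(v_i)=1$,
and set
\begin{equation}\label{eqn:zdef}
z=\frac 1{t+1}\Big(x_a+x_b+\sum_{i=1}^r\frac t{s_i}\,v_i\Big)\,.
\end{equation}
By \eqref{eqn:sylvester} we have $\eta(z)=1$. We consider the lattice and the
polytope
$$L=L_1+\Z z\quad\text{ and }\quad P=\conv\big(F\cup\{v_1,\dots,v_r\}\big)\,.$$
Thus $P$ is an $r$-fold pyramid over $F$, of dimension $m+r$. By
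Lemma~\ref{lem:midpoint}, it contains $z$ in its interior.

\begin{prop}\label{prop:fano}
The points of $P\cap L$ are the $x_c$, the $v_i$ and $z$. The polytope $P$ is
a spanning terminal Fano polytope, and
$$\SR(P)\ge 2^{m-1}-2+r\,.$$
\end{prop}

\begin{proof}
We define $r+2$ linear forms on $L\otimes\R$. Let $y_1,\dots,y_r$ be the
coordinates along $v_1,\dots,v_r$. Let $\xi$ be the first coordinate of the
cube, viewed as a linear form on $L_0$ and extended by $\xi(v_i)=0$. Finally
define $\xi'$ by
\begin{equation}\label{eqn:eta}
\eta=\xi+\xi'+y_1+\dots+y_r\,.
\end{equation}
The forms $\xi,\xi',y_1,\dots,y_r$ are integral on $L_1$ and non-negative
on~$P$. Since $a$ and $b$ are opposite, we have $\xi(z)=\xi'(z)=1/(t+1)$.
In particular, $z$ has order exactly $t+1$ modulo~$L_1$.

Let $x\in P\cap L$, with $x\equiv kz \bmod L_1$ and $0\le k\le t$. We may write
\begin{equation}\label{eqn:decomp}
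x=\big(\xi(x)+\xi'(x)\big)\,f+\sum_{i=1}^r y_i(x)\,v_i
\quad\text{ with } f\in F\,.
\end{equation}
If $k=0$, the $y_i(x)$ are integers. Then either $x$ is one of the $v_i$, or
$x\in F\cap L_0$ is one of the $x_c$.

Let now $k\ge 1$. The value at $x$ of each of our $r+2$ forms is at least the
fractional part of its value at $kz$. Adding these inequalities and using
\eqref{eqn:eta}, we obtain
\begin{equation}\label{eqn:height}
1=\eta(x)\ge k-\sum_{i=1}^r\Big\lfloor\frac{kt}{(t+1)s_i}\Big\rfloor
=k-\sum_{i=1}^r\Big\lfloor\frac{k-1}{s_i}\Big\rfloor\,,
\end{equation}
where the last equality holds because $k-1<\frac{kt}{t+1}<k$.

\smallskip

\noindent\underline{$k\ge 2$}.
By \eqref{eqn:sylvester}, the last sum in \eqref{eqn:height} is at most
$(k-1)(1-1/t)<k-1$. So the right hand side is larger than $1$, and this case
does not occur.

\smallskip

\noindent\underline{$k=1$}.
Equality holds in \eqref{eqn:height}, so that each of the $r+2$ forms takes the
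same value at $x$ as at $z$. By \eqref{eqn:decomp}, we have
$$x-z\in L_0\cap\frac 2{t+1}\,(F-F)\,.$$
By \eqref{eqn:xdef}, the coordinates of a vector in $F-F$ have absolute value
at most $\Pi/2\le t/2$. Hence $x-z$ is an integral vector all of whose
coordinates have absolute value less than $1$, that is, $x=z$.

\smallskip

This determines $P\cap L$, and shows that $P$ is terminal Fano. It is spanning,
since the $x_c$, the $v_i$ and $z$ generate~$L$.

Let $c\in C\setminus\{a,b\}$, and extend $\varphi_c$ to $L_1$ by
$\varphi_c(v_i)=0$. By \eqref{eqn:phi} and \eqref{eqn:zdef}, it vanishes on
$(t+1)z$. As $z$ has order $t+1$ modulo $L_1$, we can extend it further to $L$
by $\varphi_c(z)=0$. This shows that $x_c$ is still essential in~$P$.
A generating subset of $P\cap L$ therefore contains at least $2^{m-1}-2$ points
of~$F$. Since $L/L_0$ has rank $r$, it also contains at least $r$ points
outside~$F$.
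\end{proof}

{\em Example.}
For the $4$-dimensional polytope of Section~\ref{sec:cube} we can take $r=6$.
We obtain a $10$-dimensional terminal Fano polytope with $15$ lattice points,
at least $12$ of which are needed to generate the lattice.

\subsection*{Proof of Theorem~\ref{mainthm} for terminal Fano polytopes}

Let $d\ge 11$, and let $m$ be the largest integer such that
$$2m+1+\lceil\log_2 m\rceil\le d\,.$$
Then $m\ge 4$. We set $r=d-m$, and take for the $p_c$ the first $n=2^{m-1}$
primes. Since the $n$-th prime is at most $n^2$ for $n\ge 2$, we have by
\eqref{eqn:sylvester}
$$\Pi\le n^{2n}\le 2^{m2^m}\le 2^{2^{r-1}}\le t\,.$$
So Proposition~\ref{prop:fano} applies. As $r\ge 2$, it gives a spanning
terminal Fano polytope of dimension $d$ and of spanning rank at least $2^{m-1}$.

We have $m+1\le d/2$, so that $\lceil\log_2(m+1)\rceil<\log_2 d$. By the
maximality of $m$,
$$2m\ge d-2-\lceil\log_2(m+1)\rceil>d-2-\log_2 d\,.$$
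Hence $2^{m-1}>2^{d/2}/(4\sqrt d)$. \qed

\section{Symmetric polytopes and Voronoi cells}\label{sec:symmetric}

The examples above need simplices of very large volume, and no simplex of small
volume. For centrally symmetric polytopes, Minkowski's theorem excludes this by
the following standard argument.

\begin{prop}\label{prop:symmetric}
A spanning polytope $P=-P$ in $\R^d$ has spanning rank at most $d+1+\log_2 d!$.
\end{prop}

\begin{proof}
Choose independent $e_1,\dots,e_d\in P\cap\Z^d$ which generate a sublattice of
minimal index $\imath$. The interior of $\conv\{\pm e_i\}\subset P$ contains no
non-zero lattice point, since exchanging such a point with a suitable $e_i$
would lower the index. By Minkowski's theorem, $2^d\imath/d!\le 2^d$. Starting
from $0,e_1,\dots,e_d$, we adjoin points of $P\cap\Z^d$ outside the lattice
generated so far. Each of them divides the index by at least~$2$.
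\end{proof}

One can do better for the generating set attached to a Voronoi cell. Let
$\Lambda$ be a lattice of rank $d$ in Euclidean space $\R^d$. Its Voronoi cell is
$$V(\Lambda)=\{x\in\R^d\mid x\cdot v\le \tfrac12\,v\cdot v
\ \text{ for all } v\in\Lambda\}\,,$$
and we denote by $\cF$ the set of {\em facet vectors}, that is, of those $v$
whose inequality defines a facet. The set $\cF$ generates $\Lambda$. Whether it
always contains a basis seems to be unknown, and we do not decide this here.
We prove two weaker statements.

\begin{theorem}\label{thm:voronoi}
A Euclidean lattice of dimension $d\ge 3$ is generated by at most
$d\log\log d+3d$ of its facet vectors. For any two primes $p$ and $q$, it has
$d$ facet vectors which generate a sublattice of index prime to~$pq$.
\end{theorem}

Here $\log$ is the natural logarithm. We use the logarithmic Minkowski
inequality. Let $K$ be a polytope and $K'$ a convex body in $\R^d$, both
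symmetric about the origin and with non-empty interior, with support functions
$h_K$ and $h_{K'}$. For a facet of $K$ with outer normal $v$, let $\mu(v)$ be the
volume of the pyramid over this facet with apex $0$, divided by $\vol K$. Then,
summing over the facets,
\begin{equation}\label{eqn:logmink}
\sum_v\mu(v)\log\frac{h_{K'}(v)}{h_K(v)}\ \ge\ \frac 1d\log\frac{\vol K'}{\vol K}\,.
\end{equation}
B\"or\"oczky, Lutwak, Yang and Zhang \cite{blyz} showed that this follows from
the logarithmic Brunn--Minkowski inequality for symmetric bodies, which is
proved in the preprint~\cite{logbm}. From now on $K=V(\Lambda)$, so that $\mu$
is a probability measure on~$\cF$.

\begin{lemma}\label{lem:order}
Let $\Lambda'\subset\Lambda$ be a sublattice of finite index $\imath$, and let
$o(v)$ be the order of $v$ modulo $\Lambda'$. Then
$$\sum_{v\in\cF}\mu(v)\log o(v)\ \ge\ \frac 1d\log\imath\,.$$
\end{lemma}

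\begin{proof}
Take $K'=V(\Lambda')$, so that $\vol K'=\imath\vol K$. For $v\in\cF$ we have
$h_K(v)=\frac12\,v\cdot v$. Since $o(v)v\in\Lambda'$, every $x\in K'$ satisfies
$x\cdot v\le\frac12\,o(v)\,v\cdot v$. Thus $h_{K'}(v)\le o(v)\,h_K(v)$, and we
conclude by~\eqref{eqn:logmink}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:voronoi}]
Start with $d$ independent facet vectors. They lie in $2V(\Lambda)$, which has
volume $2^d\vol V(\Lambda)$ and contains the cross-polytope they span. So they
generate a sublattice of index $\imath\le d!$, and $\log\imath\le d\log d$.

By Lemma~\ref{lem:order}, some facet vector has order at least $\imath^{1/d}$
modulo this sublattice. Adjoining it multiplies $\log\imath$ by a factor of at
most $1-1/d$. After at most $\lceil d\log\log d\rceil$ such steps we have
$\log\imath\le d$. As long as $\imath>1$, each further step divides $\imath$ by
at least $2$, so that at most $d/\log 2$ more steps are needed. The total number
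of vectors is at most
$$d+(d\log\log d+1)+\frac d{\log 2}\le d\log\log d+3d\,.$$

For the second assertion, let $\rho_p(A)$ be the rank of $A\subset\cF$ in
$\Lambda/p\Lambda$. We apply Lemma~\ref{lem:order} to the lattice generated by
$A$ and $p\Lambda$. It has index $p^{\,d-\rho_p(A)}$, and we have $o(v)=1$ on $A$
and $o(v)\le p$ elsewhere. This gives $\rho_p(A)\ge d\,\mu(A)$. The same holds
for $q$, hence
$$\rho_p(A)+\rho_q(\cF\setminus A)\ge d\quad\text{ for all } A\subset\cF\,.$$
By Edmonds' matroid intersection theorem \cite{edm}, the minimum of the left hand
side is the largest size of a subset of $\cF$ which is independent both modulo
$p$ and modulo $q$. So there is such a subset of size $d$, and the index of the
lattice it generates is prime to~$pq$.
\end{proof}

\noindent{\bf Remark.}
Theorem~\ref{mainthm} gives the order of growth of $\SR(d)$, but not its exact
value. We do not know whether $\SR(d)/2^{d-1}$ tends to $1$, nor whether the
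exponent $d/2$ for terminal Fano polytopes can be improved.

\end{document}
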